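\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\title{An Elementary Proof for the Tur\'an Densities\\ of Tight Cycles Minus an Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C_\ell^-$ be the $3$-uniform tight cycle of length $\ell$ with one edge removed, where $\ell\ge5$ and $3\nmid\ell$. Using large flag algebra computations, Lidick\'y, Mattes and Pfender proved that
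\[
\ex\left(C_\ell^-,n\right)=\tfrac1{24}n^3+O(n\ln n),
\]
and that every extremal $3$-graph is within $O(n)$ edits of the balanced iterated blow-up of an edge. We give a short proof of these results that needs neither a computer nor a removal lemma. The upper bound comes from four pairwise disjoint sets of ordered triples, each at least as large as the set of ordered edges.
\end{abstract}

\section{Introduction}\label{intro}

How many edges can an $r$-uniform hypergraph, or $r$-graph, on $n$ vertices have if it contains no copy of a fixed $r$-graph $H$? The answer is the {\em extremal number} $\ex(H,n)$, and its leading term is described by the {\em Tur\'an density}
\[
\pi(H)=\lim_{n\to\infty}\frac{\ex(H,n)}{\binom nr}.
\]
For $r=2$, the chromatic number of $H$ determines $\pi(H)$ \cite{ErdosSimonovits,ErdosStone}. Already for $r=3$ few densities are known; see the survey of Keevash~\cite{Keevash}.

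The {\em tight cycle minus an edge} $C_\ell^-$ has vertices $1,\ldots,\ell$, and its edges are the $\ell-1$ triples of consecutive symbols in the string $12\ldots\ell1$. We describe copies of $C_\ell^-$ by such strings. The first of these $3$-graphs is $C_4^-=K_4^-$, which has three edges on four vertices. If $3\mid\ell$, then $C_\ell^-$ is $3$-partite and has Tur\'an density $0$ by a theorem of Erd\H os~\cite{Erdos}.

For the other lengths there is a recursive construction. A triple is {\em transversal} to three disjoint sets if it has a vertex in each. The {\em join} of three $3$-graphs is their disjoint union together with all transversal triples. Let $H_1$ and $H_2$ be edgeless, and for $n\ge3$ let $H_n$ be the join of $H_a$, $H_b$ and $H_c$, where $a+b+c=n$ and $a,b,c\in\{\floor{n/3},\ceil{n/3}\}$. Then $H_n$ has edge density $\frac14+o(1)$, and it is $C_\ell^-$-free whenever $3\nmid\ell$.

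Mubayi, Pikhurko and Sudakov~\cite{MPS} conjectured that $\pi(C_5^-)=\frac14$. Balogh and Luo~\cite{BL} proved that $\pi(C_\ell^-)=\frac14$ for all sufficiently large $\ell$ not divisible by $3$, by a reduction to counting cyclic triangles in tournaments. Lidick\'y, Mattes and Pfender~\cite{LMP} then settled all lengths $\ell\ge5$ with the following three theorems.

\begin{theorem}[\cite{LMP}]\label{Turan}
If $\ell\ge5$ and $3\nmid\ell$, then $\pi(C_\ell^-)=\frac14$.
\end{theorem}

\begin{theorem}[\cite{LMP}]\label{thmmain}
Let $\ell\ge5$ with $3\nmid\ell$, and let $n$ be sufficiently large. Every $C_\ell^-$-free $3$-graph with $n$ vertices and $\ex(C_\ell^-,n)$ edges is the join of three $3$-graphs, each on $\floor{n/3}$ or $\ceil{n/3}$ vertices.
\end{theorem}

\begin{theorem}[\cite{LMP}]\label{exno}
Let $\ell\ge5$ with $3\nmid\ell$. Every extremal $C_\ell^-$-free $3$-graph on $n$ vertices differs from a copy of $H_n$ in $O(n)$ triples, and
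\[
\left|\ex\left(C_\ell^-,n\right)-\frac{n^3}{24}\right|<\frac16n\log_3n+O(n).
\]
\end{theorem}

Independently, Bodn\'ar, Le\'on, Liu and Pikhurko~\cite{BLLP} proved Theorem~\ref{Turan}, as well as Theorem~\ref{thmmain} for $\ell=5$ with parts of size $n/3+o(n)$. Both papers use Razborov's flag algebras~\cite{Razborov} to locate the top level of the construction, and obtain the density only afterwards, by recursion. The largest computation in~\cite{LMP} ran for over a month. The certificates in~\cite{BLLP} are much smaller, but they too are beyond checking by hand.

We prove Theorems~\ref{Turan}--\ref{exno} by elementary counting, and we obtain the density first. Call $x$ an {\em apex} of the triple $xyz$ if there is a vertex $w$ such that $xyw$ and $xzw$ are edges. If there is no $K_4^-$ and no $C_5^-$, then an edge has no apex, and no triple has two. On the other hand, in every $3$-graph the ordered triples with an apex in a prescribed position are at least as numerous as the ordered edges. There are three positions, so at most a quarter of all ordered triples are edges.

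The inequality behind the second assertion is a form of the friendship paradox~\cite{Feld}. A comparison of the same kind, between the edges of a graph and the ends of its two-edge paths, is used to bound the number of tetrahedra in Graham's computer-assisted solution of the Tur\'an problem for the tight $5$-cycle; see~\cite[Lemma 10]{DLPV}. For the structural results we borrow two ideas from~\cite{LMP,BLLP}, which build on~\cite{BHLP}: a partition is read off from a single edge, and the edges that violate it are compared with the missing transversal triples. The only result we use without proof is Theorem~\ref{box} below, due to Erd\H os.

Section~\ref{methods} collects some standard facts. Section~\ref{mainlemma} contains the count just described. We deduce Theorem~\ref{Turan} and a stability result in Section~\ref{density}, and Theorems~\ref{thmmain} and~\ref{exno} in Section~\ref{exact}.

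\section{Blow-up Methods}\label{methods}

Fix $\ell\ge5$ with $3\nmid\ell$. We write $\|G\|$ for the number of edges of $G$. Copies of a subgraph need not be induced. For vertices $x,y$ of a $3$-graph, let $N(xy)$ be the set of all $z$ such that $xyz$ is an edge, and let $d(xy)=|N(xy)|$. In particular, $N(xx)=\emptyset$. The {\em link} $L(x)$ is the $2$-graph of all pairs $yz$ such that $xyz$ is an edge. Asymptotic statements refer to sequences of $3$-graphs whose order $n$ tends to infinity. Error terms in statements about individual vertices are uniform over those vertices.

We start with two properties of the construction.

\begin{proposition}\label{join}
The join of three $C_\ell^-$-free $3$-graphs is $C_\ell^-$-free.
\end{proposition}

\begin{proof}
Consecutive edges of $C_\ell^-$ share two vertices. Hence a copy in the join either lies in one part, which is excluded, or has only transversal edges. In the second case its string visits the three parts cyclically. The string returns to its first vertex after $\ell$ steps, so $3\mid\ell$, a contradiction.
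\end{proof}

\begin{proposition}\label{recursion}
Let $n_0\ge3$. Suppose that $h(n)=abc+h(a)+h(b)+h(c)$ for all $n\ge n_0$, where $a+b+c=n$ and $a,b,c\in\{\floor{n/3},\ceil{n/3}\}$. Then
\[
\left|h(n)-\frac{n^3}{24}\right|\le\frac1{12}n\log_3n+O(n).
\]
In particular, this holds for $h(n)=\|H_n\|$.
\end{proposition}

\begin{proof}
For $g(n)=n^3/24-h(n)$ the recursion reads
\[
g(n)=g(a)+g(b)+g(c)+\frac{a(b-c)^2+b(c-a)^2+c(a-b)^2}{8},
\]
and the last term lies between $0$ and $(n+1)/12$. Expand until all arguments are below $n_0$. This takes fewer than $n$ steps, arranged in at most $\ceil{\log_3n}$ levels, and the arguments on each level sum to at most $n$. At most $n$ values of $g$ remain, each of them $O(1)$.
\end{proof}

To pass from $C_\ell^-$ to $C_5^-$, we use the following classical theorem.

\begin{theorem}[Erd\H os~\cite{Erdos}]\label{box}
Let $r,t$ be positive integers, let $\eps>0$, and let $n$ be sufficiently large. Every subset of $[n]^r$ with at least $\eps n^r$ elements contains a product $U_1\times\cdots\times U_r$ with $|U_1|=\cdots=|U_r|=t$.
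\end{theorem}

The strings in the next proof are adapted from those in~\cite{BL,LMP}. It will matter that the vertices $1$ and $2$ need not be blown up.

\begin{proposition}\label{rooted}
In a $C_\ell^-$-free $3$-graph on $n$ vertices, each vertex plays the role of $1$ or $2$ in only $o(n^4)$ copies of $C_5^-$. In particular, there are $o(n^5)$ copies of $C_5^-$ in total.
\end{proposition}

\begin{proof}
Suppose that some vertex plays one of these roles in $\eps n^4$ copies, where $n$ is large in terms of $\eps$ and $\ell$. Apply Theorem~\ref{box} with $r=4$ and $t=\ell$ to the other four vertices of these copies. The resulting sets are disjoint, since each copy has distinct vertices. We thus find a $C_5^-$ in which each of $3,4,5$ is blown up to $\ell$ vertices. For $k\ge1$, all consecutive triples in the strings
\[
12(345)^k1\qquad\text{and}\qquad1324(354)^k1
\]
are edges of $C_5^-$, where the exponent denotes repetition. The first string has $3k+3$ symbols and the second has $3k+5$, so one such string has $\ell+1$ symbols. Using a new vertex for every occurrence of $3$, $4$ or $5$ in it gives a $C_\ell^-$.
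\end{proof}

\begin{proposition}\label{noK4}
A $3$-graph on $n$ vertices with $o(n^5)$ copies of $C_5^-$ has $o(n^4)$ copies of $K_4^-$.
\end{proposition}

\begin{proof}
For a triple $xyz$, let $k(xyz)=|N(xy)\cap N(xz)\cap N(yz)|$. The sum of $k$ over all triples is the number of copies of $K_4^-$. As observed in~\cite{LMP}, two distinct vertices $w,u$ in this intersection give a $C_5^-$, namely $zwxyuz$. Hence $\sum k(k-1)=o(n^5)$, and $\sum k=o(n^4)$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{The Main Lemma}\label{mainlemma}

Let $G$ be a $3$-graph with vertex set $V$, and let $T_0\subseteq V^3$ be its set of ordered edges, so that $|T_0|=6\|G\|$. A walk $y_1y_2y_3y_4$ in a $2$-graph is {\em open} if $y_1y_4$ is not an edge. Let $P(G)$ be the total number of open walks in the links of $G$, that is,
\[
P(G)=\sum_{(x,y)\in V^2}\ \sum_{z,z'\in N(xy)}|N(xz')\setminus N(xz)|.
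\]
Further, let
\[
Q(G)=\frac12\sum_{(x,y,z)\in T_0}\bigl(d(xy)-d(xz)\bigr)^2.
\]
These two nonnegative quantities are needed only for the structural results. A reader interested in Theorem~\ref{Turan} alone may drop them throughout.

\begin{lemma}[Main Lemma]\label{main}
Every $\{K_4^-,C_5^-\}$-free $3$-graph $G$ on $n\ge1$ vertices satisfies
\[
24\|G\|+\frac{3\bigl(P(G)+Q(G)\bigr)}{n^2}\le n^3-n.
\]
\end{lemma}

\begin{proof}
Consider the ordered triples with an apex in the first, second or third position, where entries may repeat:
\begin{align*}
T_1&=\{(x,y,z)\in V^3: N(xy)\cap N(xz)\ne\emptyset\},\\
T_2&=\{(x,y,z)\in V^3: N(xy)\cap N(yz)\ne\emptyset\},\\
T_3&=\{(x,y,z)\in V^3: N(xz)\cap N(yz)\ne\emptyset\}.
\end{align*}
Permuting coordinates shows that $|T_1|=|T_2|=|T_3|$.

\begin{claim}\label{disjoint}
The sets $T_0,T_1,T_2,T_3$ are pairwise disjoint.
\end{claim}

\begin{proof}
By symmetry, it suffices to exclude a triple $(x,y,z)$ in $T_1\cap T_0$ or in $T_1\cap T_2$. In both cases $N(xy)$, $N(xz)$ and $N(yz)$ are nonempty, so $x,y,z$ are distinct. Take $w\in N(xy)\cap N(xz)$, and note that $w\notin\{x,y,z\}$.

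In the first case, $xyz$, $xyw$ and $xzw$ form a $K_4^-$. In the second case, take $u\in N(xy)\cap N(yz)$, so that $u\notin\{x,y,z\}$. If $u=w$, then $wxy$, $wxz$ and $wyz$ form a $K_4^-$. If $u\ne w$, then $zwxyuz$ is a $C_5^-$.
\end{proof}

\begin{claim}\label{large}
$|T_1|\ge|T_0|+\bigl(P(G)+Q(G)\bigr)/n^2$.
\end{claim}

\begin{proof}
Fix $(x,y)$ with $d(xy)>0$, and let $s(x,y)$ count the triples of $T_1$ that begin with $x,y$. Their third entries form the set $\bigcup_{z\in N(xy)}N(xz)$. Thus, for all $z,z'\in N(xy)$,
\[
s(x,y)\ge d(xz)+|N(xz')\setminus N(xz)|.
\]
Average over the $d(xy)^2\le n^2$ choices of $(z,z')$, and then sum over $(x,y)$. This gives
\[
|T_1|\ge\sum_{(x,y,z)\in T_0}\frac{d(xz)}{d(xy)}+\frac{P(G)}{n^2}.
\]
Since $T_0$ is invariant under exchanging $y$ and $z$, the sum equals
\[
\sum_{(x,y,z)\in T_0}\frac12\left(\frac{d(xz)}{d(xy)}+\frac{d(xy)}{d(xz)}\right)
=\sum_{(x,y,z)\in T_0}\left(1+\frac{(d(xy)-d(xz))^2}{2\,d(xy)\,d(xz)}\right),
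\]
which is at least $|T_0|+Q(G)/n^2$.
\end{proof}

None of the four sets contains a triple $(x,x,x)$. Hence $|T_0|+3|T_1|\le n^3-n$ by Claim~\ref{disjoint}, and Claim~\ref{large} completes the proof.
\end{proof}

In particular $\|G\|\le(n^3-n)/24$, and $H_n$ attains this bound when $n$ is a power of $3$.

\section{Tur\'an density and stability}\label{density}

The Main Lemma extends to $3$-graphs with few copies of $C_5^-$ by sampling. For a $3$-graph $G$ on $n$ vertices, put
\[
\Phi(G)=\frac{24\|G\|}{n^3}+\frac{3\bigl(P(G)+Q(G)\bigr)}{n^5}.
\]

\begin{lemma}\label{sample}
If $G$ has $n$ vertices and $o(n^5)$ copies of $C_5^-$, then $\Phi(G)\le1+o(1)$.
\end{lemma}

\begin{proof}
Writing $[xyz]$ for the indicator that $xyz$ is an edge, we have
\[
Q(G)=\frac12\sum_{x,y,z,u,w}[xyz]\bigl([xyu]-[xzu]\bigr)\bigl([xyw]-[xzw]\bigr).
\]
Both $P(G)$ and $6n^2\|G\|$ count $5$-tuples with prescribed edges and non-edges. So $\Phi(G)$ is the average, over all $5$-tuples of vertices, of a fixed bounded function of the edge indicators within the tuple.

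Fix $m\ge5$, and let $G'$ be induced by a uniformly random set of $m$ vertices. In both $G$ and $G'$, the proportion of $5$-tuples with a repeated entry is $O(1/m)$. Hence $\mathbb E\,\Phi(G')=\Phi(G)+O(1/m)$. By the hypothesis and Proposition~\ref{noK4}, $G'$ is $\{K_4^-,C_5^-\}$-free with probability $1-o(1)$, and then $\Phi(G')\le1$ by Lemma~\ref{main}. Thus $\Phi(G)\le1+O(1/m)+o(1)$ for every fixed $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Turan}]
Proposition~\ref{rooted} and Lemma~\ref{sample} give $\ex(C_\ell^-,n)\le n^3/24+o(n^3)$. By Propositions~\ref{join} and~\ref{recursion}, $H_n$ gives the matching lower bound.
\end{proof}

Call a $3$-graph on $n$ vertices {\em near-extremal} if it has $o(n^5)$ copies of $C_5^-$ and at least $n^3/24-o(n^3)$ edges. Given a partition of its vertices into three parts, an edge is {\em bad} if it meets exactly two parts, and a transversal triple is {\em missing} if it is not an edge. These are the funky triples of~\cite{LMP}.

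\begin{lemma}\label{stability}
Every near-extremal $G$ has a vertex partition into three parts of size $n/3+o(n)$ with $o(n^3)$ bad edges and $o(n^3)$ missing triples. Each part again induces a near-extremal $3$-graph.
\end{lemma}

\begin{proof}
By Lemma~\ref{sample}, both $P(G)$ and $Q(G)$ are $o(n^5)$. For an ordered edge $(x,y,z)$, put $X=N(yz)$, $Y=N(xz)$, $Z=N(xy)$ and
\[
D(x,y,z)=\sum_{x'\in X,\ y'\in Y}|N(x'y')\mathbin{\triangle}Z|.
\]

We first show that $\sum_{T_0}D\le5nP(G)=o(n^6)$. This sum counts the tuples $(x,y,z,x',y',z')$ with $(x,y,z)\in T_0$, $x'\in X$, $y'\in Y$ and $z'\in N(x'y')\mathbin{\triangle}N(xy)$. If $x'y'z$ is not an edge, then $x'yxy'$ is an open walk in $L(z)$. Suppose that $x'y'z$ is an edge. If $z'\in N(xy)\mathbin{\triangle}N(x'y)$, then one of $xzx'z'$ and $x'zxz'$ is an open walk in $L(y)$. Otherwise $z'\in N(x'y)\mathbin{\triangle}N(x'y')$, and one of $yzy'z'$ and $y'zyz'$ is an open walk in $L(x')$. Each of these five possibilities involves five of the six entries, so it accounts for at most $nP(G)$ tuples.

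By Markov's inequality, all but $o(n^3)$ edges $xyz$ now have the following properties.
\begin{enumerate}[(a)]
\item The value of $D$ is $o(n^3)$ for every ordering of $xyz$.
\item The sizes of $X,Y,Z$ differ by $o(n)$.
\item Any two of $X,Y,Z$ share $o(n)$ vertices.
\end{enumerate}
Here (b) uses $Q(G)=o(n^5)$. For (c) we use Proposition~\ref{noK4}, since a vertex in two of the sets forms a $K_4^-$ with $x,y,z$.

At most $\frac13\binom n2\frac n5<\frac{n^3}{30}$ edges have $|X|,|Y|,|Z|\le n/5$. So we may fix an edge that satisfies (a)--(c) and for which one of the three sets is larger than $n/5$. Discard $o(n)$ vertices from $X,Y,Z$ to make them disjoint and of a common size $tn$, where $\frac15-o(1)\le t\le\frac13$. Let $R$ be the set of all other vertices.

By (a), all but $o(n^3)$ triples transversal to $X,Y,Z$ are edges, and all but $o(n^3)$ edges that meet at least two of these sets are transversal. An edge that meets at most one of them lies in $X\cup R$, $Y\cup R$ or $Z\cup R$. Each of these three sets has $(1-2t)n\ge n/3$ vertices, so Lemma~\ref{sample} applies to the subgraphs they induce. We obtain
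\[
\frac1{24}-o(1)\le t^3+3\cdot\frac{(1-2t)^3}{24}
=\frac1{24}-\frac32\left(t-\frac16\right)\left(\frac13-t\right).
\]
Thus $t=\frac13-o(1)$ and $|R|=o(n)$, and $X\cup R$, $Y$, $Z$ is the required partition.

Together, the parts contain at least $\frac{n^3}{24}-\frac{n^3}{27}-o(n^3)=\frac3{24}(\frac n3)^3-o(n^3)$ edges. By Lemma~\ref{sample}, each contains at most $\frac1{24}(\frac n3)^3+o(n^3)$. Hence all three are near-extremal.
\end{proof}

Iterating Lemma~\ref{stability} for $k$ levels shows that a near-extremal $3$-graph differs from a copy of $H_n$ in at most $9^{-k}n^3+o(n^3)$ triples. As $k$ is arbitrary, it differs from a copy of $H_n$ in $o(n^3)$ triples. This recovers the result of~\cite{LMP} that near-extremal sequences have the same limit as $(H_n)$.

\section{Proofs of Theorems~\ref{thmmain} and~\ref{exno}}\label{exact}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $G$ be an extremal $C_\ell^-$-free $3$-graph on $n$ vertices. It is near-extremal by Proposition~\ref{rooted} and Theorem~\ref{Turan}. We adjust the partition from Lemma~\ref{stability}, show that it has no bad edges and no missing triples, and finally show that it is balanced.

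For a vertex $v$, let $e_v(A,B)$ count the edges of $L(v)$ between disjoint sets $A$ and $B$, and let $e_v(A)$ count those inside $A$.

\begin{claim}\label{onepair}
Let $A,B,C$ be disjoint sets of vertices with $o(n^3)$ transversal non-edges. For every vertex $v$ of $G$, the two smallest of $e_v(A,B)$, $e_v(A,C)$, $e_v(B,C)$ are $o(n^2)$.
\end{claim}

\begin{proof}
Let $ab$ and $a'c$ be edges of $L(v)$ with $a,a'\in A$, $b\in B$ and $c\in C$. Then $vabca'v$ is a $C_5^-$, unless $a=a'$ or one of $abc$, $a'bc$ is a non-edge. There are $o(n^4)$ such exceptions, so $e_v(A,B)\,e_v(A,C)=o(n^4)$ by Proposition~\ref{rooted}. The other two products are bounded in the same way.
\end{proof}

Take the partition $X_1,X_2,X_3$ from Lemma~\ref{stability}. Simultaneously reassign every vertex $v$ to a part $X_k$ for which $e_v(X_i,X_j)$ is largest, where $\{i,j,k\}=\{1,2,3\}$. By Claim~\ref{onepair}, a vertex that changes its part was in $n^2/9-o(n^2)$ missing triples. So only $o(n)$ vertices move, and the new partition still satisfies the conclusions of Lemma~\ref{stability}. By Claim~\ref{onepair}, it also satisfies
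\begin{equation}\label{own}
e_v(X_i,X_k)=o(n^2)\qquad\text{for all $v\in X_k$ and $i\ne k$.}
\end{equation}
Let $\cB$ and $\cM$ be its sets of bad edges and missing triples, and let $d_\cB(v)$ and $d_\cM(v)$ count their members that contain $v$. From now on, $A,B,C$ denote the three parts in some order.

\begin{claim}\label{degree}
Every vertex $v$ satisfies $d_\cB(v)\le\frac23d_\cM(v)+o(n^2)$.
\end{claim}

\begin{proof}
Say $v\in C$. By~\eqref{own}, $d_\cB(v)=e_v(A)+e_v(B)+o(n^2)$. By symmetry, it suffices to prove that $e_v(A)\le\frac13d_\cM(v)+o(n^2)$.

First, $L(v)$ has only $o(n^3)$ paths $a'ab$ with $a,a'\in A$ and $b\in B$. Indeed, such a path and a vertex $c\in C\setminus\{v\}$ give the copy $a'vabca'$ of $C_5^-$, unless $abc$ or $a'bc$ is missing. By Proposition~\ref{rooted} and $|\cM|=o(n^3)$, there are $o(n^4)$ choices for the path together with $c$.

Next, apply Lemma~\ref{stability} to $G[A]$, and then Claim~\ref{onepair} to the resulting three sets of size $n/9+o(n)$. After deleting $o(n^2)$ edges from $L(v)[A]$, one of these sets has no edges to the other two. The remaining graph $L$ therefore has maximum degree at most $2n/9+o(n)$.

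There are $2\|L\||B|$ triples $(a',a,b)$ with $a'a\in E(L)$ and $b\in B$. For all but $o(n^3)$ of them, $a'ab$ is not a path in $L(v)$, which means that $vab$ is missing. Hence
\[
2\|L\||B|\le\left(\tfrac29n+o(n)\right)d_\cM(v)+o(n^3).
\]
Since $|B|=n/3+o(n)$ and $e_v(A)=\|L\|+o(n^2)$, the claim follows.
\end{proof}

Let $S$ be the set of vertices $v$ with $d_\cM(v)\ge n^2/200$. Then
\begin{equation}\label{sizeS}
|S|\le600|\cM|/n^2=o(n).
\end{equation}
Call a pair of vertices {\em sparse} if it lies in at least $n/4$ missing triples.

\begin{claim}\label{sparse}
Let $n$ be large, and let $aa'b$ be a bad edge disjoint from $S$, with $a,a'\in A$ and $b\in B$. Then $ab$ and $a'b$ are sparse.
\end{claim}

\begin{proof}
By symmetry, it suffices to consider $ab$. List the three parts periodically as $Y_2,Y_3,\ldots,Y_{\ell+1}$, with period $3$, so that $Y_4=C$ and $Y_{\ell+1}=A$. This is possible because $3\nmid\ell$. Then $\{Y_2,Y_3\}=\{A,B\}$ and $\{Y_{\ell-1},Y_\ell\}=\{B,C\}$. Let $x_2\in Y_2$ and $x_3\in Y_3$ be $a$ and $b$ in the appropriate order. For $4\le i\le\ell$, choose $x_i\in Y_i$ independently and uniformly at random, and consider the string
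\[
a'x_2x_3x_4\ldots x_\ell a'.
\]
With probability $1-o(1)$, its $\ell$ vertices are distinct and all its consecutive triples of three random vertices are edges. Its first triple is the edge $aa'b$. As $\ell\ge5$, each of $x_3x_4x_5$ and $x_{\ell-1}x_\ell a'$ consists of a fixed vertex outside $S$ and random vertices from the other two parts. So each is missing with probability at most $\frac9{200}+o(1)$.

The only other consecutive triple is $abx_4$. Since the string is never a $C_\ell^-$, this triple is missing with probability at least $0.91-o(1)$. Thus $ab$ lies in at least $(0.91-o(1))|C|>n/4$ missing triples.
\end{proof}

\begin{claim}\label{clean}
For large $n$, $\cB=\cM=\emptyset$.
\end{claim}

\begin{proof}
A triple with $j$ vertices in $S$ is counted $j\le1+\binom j2$ times in $\sum_{v\in S}d_\cM(v)$, so this sum is at most $|\cM|+|S|^2n$. By Claim~\ref{degree} and~\eqref{sizeS}, the number of bad edges that meet $S$ is at most
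\[
\tfrac23\left(|\cM|+|S|^2n\right)+o(n^2)|S|\le\left(\tfrac23+o(1)\right)|\cM|.
\]

There are at most $12|\cM|/n$ sparse pairs. A vertex outside $S$ forms sparse pairs with at most $(n^2/200)/(n/4)=n/50$ vertices of any one part. By Claim~\ref{sparse}, a bad edge $aa'b$ disjoint from $S$ is obtained by choosing an ordered sparse pair $(b,a)$ with $b\notin S$, and then a vertex $a'$ in the part of $a$ such that $a'b$ is sparse. Every such edge is obtained twice, so there are at most
\[
\frac12\cdot\frac{24|\cM|}{n}\cdot\frac n{50}=0.24|\cM|
\]
of them. Altogether, $|\cB|\le0.95|\cM|$ for large $n$.

The join of $G[X_1]$, $G[X_2]$ and $G[X_3]$ is $C_\ell^-$-free and has $\|G\|-|\cB|+|\cM|$ edges. As $G$ is extremal, $|\cM|\le|\cB|$. Hence both sets are empty.
\end{proof}

It remains to balance the parts. Write $f(n)=\ex(C_\ell^-,n)$. By Proposition~\ref{join},
\begin{equation}\label{super}
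f(i+j+k)\ge ijk+f(i)+f(j)+f(k)\qquad\text{for all $i,j,k\ge0$.}
\end{equation}
We have shown that there is an $n_0$ such that every extremal $3$-graph on $n\ge n_0$ vertices is a join whose part sizes $a,b,c$ satisfy
\begin{equation}\label{equal}
\tfrac n4\le a\le b\le c\le\tfrac n2
\qquad\text{and}\qquad
f(n)=abc+f(a)+f(b)+f(c).
\end{equation}
The equality holds because, by~\eqref{super}, the three parts must themselves be extremal.

As in~\cite{LMP}, we will move a vertex from the largest part to the smallest. The gain may be only linear in $n$, so we need precise bounds on the increments of $f$.

\begin{claim}\label{increments}
There is a constant $K$ such that, for all $n\ge1$,
\[
f(n)-f(n-1)\le\frac{n^2}8+K
\qquad\text{and}\qquad
f(n+1)-f(n)\ge\frac{n^2}8-K.
\]
\end{claim}

\begin{proof}
Choose $K$ so that both bounds hold for $n<n_0$, and use induction. For $n\ge n_0$, take $a,b,c$ as in~\eqref{equal}. Then
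\begin{align*}
n^2-c^2&=(a+b)(a+b+2c)\ge2(a+b)^2\ge8ab,\\
n^2-a^2&\le(b+c)(3b+c)=8bc-(c-b)(3b-c)\le8bc.
\end{align*}
Applying~\eqref{super} to $(a,b,c-1)$ and to $(a+1,b,c)$ gives
\begin{align*}
f(n)-f(n-1)&\le ab+f(c)-f(c-1)\le ab+\tfrac18c^2+K\le\tfrac18n^2+K,\\
f(n+1)-f(n)&\ge bc+f(a+1)-f(a)\ge bc+\tfrac18a^2-K\ge\tfrac18n^2-K.\qedhere
\end{align*}
\end{proof}

Now let $a\le b\le c$ be the part sizes of $G$, and suppose that $c-a\ge2$. Then $c-a-1\ge\frac12(c-a)$, and $4b-a-c=5b-n\ge n/4$. Comparing~\eqref{equal} with~\eqref{super} for $(a+1,b,c-1)$, and using Claim~\ref{increments}, we get
\begin{align*}
0&\ge b(c-a-1)+\bigl(f(a+1)-f(a)\bigr)-\bigl(f(c)-f(c-1)\bigr)\\
&\ge\frac{b(c-a)}2-\frac{c^2-a^2}8-2K
=\frac{(c-a)(4b-a-c)}8-2K\ge\frac n{16}-2K.
\end{align*}
This is false for large $n$. Hence $c-a\le1$, which proves Theorem~\ref{thmmain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exno}]
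Let $n_1\ge3$ be such that Theorem~\ref{thmmain} holds for all $n\ge n_1$. The three parts of an extremal $3$-graph $G$ are extremal, so we can apply that theorem repeatedly until all parts have fewer than $n_1$ vertices. Then $G$ agrees with a copy of $H_n$, except possibly on the at most $n_1^2n$ triples inside these parts. Moreover, $\ex(C_\ell^-,n)$ satisfies the recursion of Proposition~\ref{recursion} for $n\ge n_1$. This gives the stated estimate, even with $\frac1{12}$ in place of $\frac16$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHLP}
J.~Balogh, P.~Hu, B.~Lidick\'y, and F.~Pfender.
Maximum density of induced 5-cycle is achieved by an iterated blow-up of 5-cycle.
{\em European J. Combin.}, 52:47--58, 2016.

\bibitem{BL}
J.~Balogh and H.~Luo.
Tur\'an density of long tight cycle minus one hyperedge.
{\em Combinatorica}, 44:949--976, 2024.

\bibitem{BLLP}
L.~Bodn\'ar, J.~Le\'on, X.~Liu, and O.~Pikhurko.
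The Tur\'an density of the tight 5-cycle minus one edge.
arXiv:2412.21011.

\bibitem{DLPV}
M.~Dvo\v{r}\'ak, B.~Lidick\'y, F.~Pfender, and J.~Volec.
The codegree-squared density of tight cycles.
arXiv:2612.00820.

\bibitem{Erdos}
P.~Erd\H os.
On extremal problems of graphs and generalized graphs.
{\em Israel J. Math.}, 2:183--190, 1964.

\bibitem{ErdosSimonovits}
P.~Erd\H os and M.~Simonovits.
A limit theorem in graph theory.
{\em Studia Sci. Math. Hungar.}, 1:51--57, 1966.

\bibitem{ErdosStone}
P.~Erd\H os and A.~H. Stone.
On the structure of linear graphs.
{\em Bull. Amer. Math. Soc.}, 52:1087--1091, 1946.

\bibitem{Feld}
S.~L. Feld.
Why your friends have more friends than you do.
{\em Amer. J. Sociology}, 96:1464--1477, 1991.

\bibitem{Keevash}
P.~Keevash.
Hypergraph Tur\'an problems.
In {\em Surveys in Combinatorics 2011}, pages 83--139. Cambridge University Press, 2011.

\bibitem{LMP}
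B.~Lidick\'y, C.~Mattes, and F.~Pfender.
The hypergraph Tur\'an densities of tight cycles minus an edge.
arXiv:2409.14257.

\bibitem{MPS}
D.~Mubayi, O.~Pikhurko, and B.~Sudakov.
Hypergraph Tur\'an problem: some open questions.
AIM workshop problem list, 2011.

\bibitem{Razborov}
A.~A. Razborov.
Flag algebras.
{\em J. Symbolic Logic}, 72:1239--1282, 2007.

\end{thebibliography}

\end{document}
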